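\documentclass[12pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks,breaklinks]{hyperref}
\setlist[enumerate]{label=(\roman*),leftmargin=2em,itemsep=3pt,topsep=4pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\Lop}{\mathcal L}
\newcommand{\Sset}{\mathcal S}
\newcommand{\piI}{\underline\pi}
\numberwithin{equation}{section}

\title{Cheaper Effort, Less Advice:\\An Exact Criterion for the Cost Reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
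When does cheaper implementation silence an expert? Lukyanov and Vlasova show that it can, using quadratic effort costs and an exponential income utility whose curvature is large and depends on the discount factor. We characterize this reversal under strong career concerns, for all effort costs in their model and every smooth utility with negative second derivative. One explicit number, computed from the technology and the discount factor, orders the entire advice sets of two economies unless it ties. It does not involve utility, so the reversal needs no minimum of risk aversion. For quadratic costs, a closed-form inequality decides whether the criterion is met at some discount factor, and an explicit open family meets it at all of them. There is no critical discount factor: a cost reduction can discourage impatient and very patient experts while encouraging those in between. At a prescribed reputation, we make the original theorem uniform in the discount factor. If the shape of the cost reduction is free, strict concavity alone produces a reversal.
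\end{abstract}
\clearpage

\section{Introduction}\label{sec:intro}
Consider a firm whose projects need the approval of a specialist. The firm buys tools that make careful execution cheaper. Its teams respond by working harder, and each approved project is worth more. But a project that fails despite careful execution reflects badly on the person who approved it. Should the firm expect more approvals or fewer?

\citet{LV} show that the answer can be fewer. In their dynamic model, an expert who is uncertain about her own ability weighs client surplus against the risk that project outcomes create for her future wages. Their main result, Theorem~4.5, takes two quadratic effort costs, a discount factor, and a prior. It then finds an exponential utility and a career weight at which advice is given under the higher cost and withheld forever under the lower one. They point out three limits. The construction may need large risk aversion. Its parameters depend on the discount factor. Its conclusions are comparisons at a single prior. The theorem also gives no way to recognize a cost reduction that is harmless.

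Our main result determines the direction of the effect when career concerns are strong. We attach to each economy a number $K$, given by a geometrically convergent series in the technology and the discount factor. The economy with the smaller $K$ has the strictly smaller advice set (Theorem~\ref{thm:criterion}). This compares all reputations at once, allows general effort costs, and is uniform in the discount factor. Utility does not enter $K$. A nearly risk-neutral expert therefore responds in the same direction as a very risk-averse one, provided that each cares enough about her career.

We then evaluate the criterion (Theorem~\ref{thm:patience}). Let the effort costs be $\zeta_ie^2/2$ with $\zeta_1<\zeta_2$, the setup cost $\kappa$, and the accuracy of an able expert $q_H$. Cheaper effort lowers $K$ for some discount factor if and only if
\[
\kappa<\frac{q_H^4}{2\zeta_1\zeta_2}.
\]
On an explicit open set of technologies, it lowers $K$ for every discount factor, however small the cost change. The proof shows that the myopic limit is the case most favorable to the reversal. One might expect further patience always to work against it. We show that this is false.

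Two further results concern a prescribed reputation, which need not be high. Theorem~\ref{thm:uniform} contains the theorem of \citet{LV}. It covers every sufficiently risk-averse utility, nests the advice sets, and uses the same utility for all discount factors. Theorem~\ref{thm:concave} needs no smoothness and no lower bound on risk aversion. Wherever a failure would make the expert less willing to advise, some arbitrarily small reduction in marginal effort costs makes her less willing as well.

\subsection{Related literature}
The model, the career-risk mechanism, and the first dynamic reversal theorem belong to \citet{LV}. The underlying reluctance to have one's ability measured appears in \citet{HR} and \citet{Hermalin}. \citet{Davies} gives a close static antecedent. His expert compares an accuracy gain with a Jensen loss, and a more predictive rule can discourage her when reputation matters enough. He also observes that an advisee who implements more precisely can deter detailed advice. Our index is a dynamic counterpart of his benefit--loss ratio. \citet{LL} construct interruptions of advice in a different model, where inherited know-how lowers the cost of an informative procedure. They do not seek a criterion for cost reductions.

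Two of our tools are classical. The ratio in Section~\ref{sec:index} is an index in the sense of \citet{Gittins}. Its evaluation for a random walk uses the identity of \citet{Spitzer}, in the manner of \citet{DLT} and \citet{KM}. What we add is the reduction of the advice problem to that walk, uniformly in patience, and the comparison of the resulting indices across effort levels.

Section~\ref{sec:model} recalls the model and Section~\ref{sec:index} introduces the index. Section~\ref{sec:costs} contains the cost comparisons. Section~\ref{sec:welfare} turns to clients and learning, and Section~\ref{sec:discussion} states what remains open. The appendices hold the two longer proofs.

\section{The model}\label{sec:model}
\subsection{Projects and reputation}
We use the baseline model of \citet{LV}. The expert has ability $\theta\in\{L,H\}$. She and the public share the belief $\pi=\Pp(\theta=H)$. In each period she obtains a favorable certificate with probability $1/2$, independently of ability and of the past. If she releases it, a short-lived client may implement a project at cost $\kappa+c(e)$. The project pays one with probability $eq_\theta$, where $1/2<q_L<q_H<1$, and zero otherwise. We call an implemented project a \emph{test}. Test outcomes are public and are the only source of information about ability.

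Put $d=q_H-q_L$, $p(\pi)=q_L+d\pi$, and $W(p)=\max_{e\in[0,1]}\{pe-c(e)\}$. A technology $(c,\kappa)$ is \emph{admissible} if $c\in C^2[0,1]$ and
\[
c(0)=c'(0)=0,\qquad c''>0,\qquad c'(1)>q_H,\qquad W(q_L)<\kappa<W(q_H).
\]
All technologies below are admissible. Effort solves $c'(e(\pi))=p(\pi)$, and expected client surplus is $g(\pi)=W(p(\pi))-\kappa$, with $g'=de>0$. The client implements on $I=\{g\geq0\}=[\piI,1]$. Write $G=g(1)$.

A test succeeds with probability $P(\pi)=e(\pi)p(\pi)$. The beliefs after success and failure are
\[
\phi^+(\pi)=\frac{\pi q_H}{p(\pi)},\qquad
\phi^-(\pi)=\frac{\pi[1-e(\pi)q_H]}{1-P(\pi)}.
\]
Let $\M h=P\,h(\phi^+)+(1-P)\,h(\phi^-)$ and $\bar P=P(1)<1$.

\subsection{The expert's problem}
The expert discounts by $\delta\in(0,1)$. Her flow payoff is client surplus plus $\lambda r(\pi)$, where $\lambda>0$ is the career weight. The income utility $r$ is continuous, increasing, and strictly concave on $[0,1]$. The Jensen loss $J=r-\M r$ is then continuous and positive on $(0,1)$.

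We take one fact from \citet[Propositions~2.1 and~3.1]{LV}. In the equilibrium they construct, the option value $v$ is the unique bounded function that vanishes off $I$ and satisfies
\[
v=\frac{\max\{0,A\}}{2-\delta},\qquad
A=g-\frac{\delta\lambda}{1-\delta}J+\delta\M v\qquad\text{on }I.
\]
The advice set is $\Sset=\{\pi\in I:A(\pi)\geq0\}$, and the expert's preference is strict where $A\neq0$. Silence leaves the belief unchanged, so a decision to withhold is permanent.

It is convenient to rescale. Define
\[
\gamma=\frac{\delta}{2-\delta}\in(0,1),\qquad \mu=2\gamma\lambda,\qquad
u=2(1-\delta)v,\qquad a=(1-\gamma)A.
\]
Then $u=0$ off $I$, and on $I$
\begin{equation}\label{eq:bellman}
u=\max\{0,a\},\qquad a=(1-\gamma)g-\mu J+\gamma\M u.
\end{equation}
The operator on the right preserves order and contracts by $\gamma$. We call $\mu$ the \emph{effective weight}.

We compare two economies, indexed by $i=1,2$, which share $q_L,q_H,r,\delta$, and $\lambda$. There is a \emph{reversal} at $\pi$ if the expert strictly withholds there in economy~1 and strictly releases in economy~2. The case of interest is cheaper effort in economy~1, meaning $c_1'\leq c_2'$ with a common $\kappa$. The \emph{quadratic family} of \citet{LV} is
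\begin{equation}\label{eq:quadratic}
c_i(e)=\frac{\zeta_ie^2}{2},\qquad q_H<\zeta_1<\zeta_2,\qquad
\frac{q_L^2}{2\zeta_1}<\kappa<\frac{q_H^2}{2\zeta_2}.
\end{equation}
In this family, $\bar P_i=q_H^2/\zeta_i$ and $G_i=\bar P_i/2-\kappa$.

\section{An index of career risk}\label{sec:index}
Let $(\pi_n)$ be the chain with kernel $\M$, so that $n$ counts tests. A \emph{plan} from $\pi\in I$ is a stopping time $\tau\in\{1,2,\ldots,\infty\}$ with $\pi_n\in I$ for $n<\tau$. For $\pi\in I\setminus\{1\}$, set
\begin{gather*}
N(\tau)=(1-\gamma)\,\E\sum_{n<\tau}\gamma^ng(\pi_n),\qquad
D(\tau)=\E\sum_{n<\tau}\gamma^nJ(\pi_n),\\
\Lambda(\pi)=\sup_\tau\frac{N(\tau)}{D(\tau)}.
\end{gather*}
The index $\Lambda$ depends on $\delta$ but not on the career weight. At $\pi=1$ the expert always releases.

\begin{proposition}\label{prop:index}
On $I\setminus\{1\}$, $a$ has the sign of $\Lambda-\mu$, and
\begin{equation}\label{eq:crude}
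(1-\gamma)g/J\leq\Lambda\leq G/J.
\end{equation}
Hence a reversal occurs at $\pi\in I_1\cap I_2\setminus\{1\}$ exactly when $\Lambda_1(\pi)<\mu<\Lambda_2(\pi)$.
\end{proposition}
\begin{proof}
Equation \eqref{eq:bellman} is the Bellman equation of a discounted stopping problem with bounded rewards. Thus $a(\pi)=\sup_\tau D(\tau)[N(\tau)/D(\tau)-\mu]$. The factor $D(\tau)$ lies between $J(\pi)>0$ and $\max J/(1-\gamma)$, which gives the sign. The plan $\tau=1$ gives the lower bound in \eqref{eq:crude}, and $N\leq G$ gives the upper bound.
\end{proof}

\begin{lemma}\label{lem:chain}
Start the chain at $\pi$.
\begin{enumerate}
\item If $b\leq\pi$ and $b<1$, then $\Pp(\pi_n\geq b\text{ for all }n)\geq(\pi-b)/(1-b)$.
\item There is $m<1$, independent of $\pi$, with $\E\sqrt{\pi_n(1-\pi_n)}\leq m^n\sqrt{\pi(1-\pi)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\tau$ be the first time below $b$. Beliefs are a martingale, so $\pi=\E\pi_{\tau\wedge n}\leq b+(1-b)\Pp(\tau>n)$. For (ii), a test with effort $e$ multiplies $\sqrt{\pi(1-\pi)}$, in expectation, by $e\sqrt{q_Lq_H}+\sqrt{(1-eq_L)(1-eq_H)}$. By the Cauchy--Schwarz inequality, this is below one on the compact interval $[e(0),e(1)]\subset(0,1)$.
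\end{proof}

\section{Implementation costs and the extent of advice}\label{sec:costs}
\subsection{An exact criterion}
Call $r$ \emph{regular} if, for some $C>0$,
\begin{equation}\label{eq:regular}
r(1-x)=r(1)-r'(1)x-Cx^2+o(x^2)\qquad(x\downarrow0).
\end{equation}
Any $r\in C^2$ with $r''(1)<0$ qualifies. This includes exponential utility with any positive coefficient of risk aversion.

Near certainty, a test multiplies the remaining doubt $1-\pi$ by approximately one of two constants. For $P\in(0,1)$, put
\[
s=\frac{q_L}{q_H}<1,\qquad f=\frac{1-sP}{1-P}>1,\qquad
\sigma^2(P)=\frac{(1-s)^2P}{1-P}.
\]
Let $\xi$ equal $s$ with probability $P$ and $f$ otherwise. It has mean one and variance $\sigma^2(P)$. Let $Z_n$ be the product of $n$ independent copies of $\xi$, and define
\begin{align}
b_n(P)&=\E\min\{1,Z_n^2\}
=\sum_{j=0}^n\binom njP^j(1-P)^{n-j}\min\{1,s^{2j}f^{2(n-j)}\},\notag\\
\Theta(P,\gamma)&=\exp\sum_{n\geq1}\frac{\gamma^n}{n}b_n(P),\qquad\quad
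K(\gamma)=\frac{G}{\sigma^2(\bar P)\,\Theta(\bar P,\gamma)}.\label{eq:K}
\end{align}
We have $b_n\leq(\E\sqrt\xi)^n$ and $\E\sqrt\xi<1$. Therefore $K$ is positive and jointly continuous in $(s,\bar P,G,\gamma)$, including at $\gamma=0$ and $\gamma=1$.

\begin{theorem}\label{thm:criterion}
Let $r$ be regular, and let the technologies be arbitrary.
\begin{enumerate}
\item As $\pi\uparrow1$, $C(1-\pi)^2\Lambda(\pi)\to K(\gamma)$, uniformly in $\delta\in(0,1)$.
\item For each $\varepsilon\in(0,1)$ there is $\bar\mu$ such that, for every $\delta$ and every $\mu\geq\bar\mu$, the expert strictly releases wherever $C\mu(1-\pi)^2\leq(1-\varepsilon)K(\gamma)$ and withholds wherever $C\mu(1-\pi)^2\geq(1+\varepsilon)K(\gamma)$.
\item If $K_1(\gamma)<K_2(\gamma)$, then for all large $\mu$ we have $\Sset_1\subsetneq\Sset_2$, with a reversal on an interval of priors. If $K_1(\gamma)>K_2(\gamma)$, then for all large $\mu$ we have $\Sset_2\subsetneq\Sset_1$, and no prior has a reversal. One lower bound on $\mu$ serves all $\gamma$ in any compact subset of $[0,1]$ on which the inequality holds.
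\end{enumerate}
\end{theorem}
\begin{proof}
Part (i) is proved in Appendix~\ref{app:limit}. For (ii), write $x=1-\pi$. Choose $\bar x<1-\piI$ such that $|Cx^2\Lambda/K-1|<\varepsilon$ for all $x\in(0,\bar x]$ and all $\delta$. Take $\bar\mu$ above both $\max_\gamma K(\gamma)/(C\bar x^2)$ and the maximum of $G/J$ on $[\piI,1-\bar x]$. If $0<C\mu x^2\leq(1-\varepsilon)K$, then $x\leq\bar x$, and so $\Lambda>\mu$. Suppose instead that $C\mu x^2\geq(1+\varepsilon)K$ and $\pi\in I$. Then $\Lambda<\mu$, by the choice of $\bar x$ if $x\leq\bar x$ and by \eqref{eq:crude} otherwise. Proposition~\ref{prop:index} gives (ii), with strict withholding on $I$.

For (iii), choose $\varepsilon$ with $(1+\varepsilon)K_1<(1-\varepsilon)K_2$ on the compact set. Apply (ii) to both economies with a common $\bar x$. Every belief in $\Sset_1$ is then in $\Sset_2$, and there is a reversal whenever
\begin{equation}\label{eq:band}
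(1+\varepsilon)K_1\leq C\mu(1-\pi)^2\leq(1-\varepsilon)K_2.
\end{equation}
Exchanging the economies gives the other case.
\end{proof}

\noindent\textbf{Interpretation.} The ratio $G/\sigma^2$ is surplus per unit of reputational variance in a single test. The factor $\Theta$ accounts for all later tests and for the option to stop. Risk aversion enters only through $C$, which is common to the two economies. It affects where advice stops, but not which economy stops first.

The criterion also shows that some restriction on the technology is unavoidable.

\begin{corollary}\label{cor:none}
Fix a regular $r$ and $q_L,q_H,\zeta_1,\zeta_2$ compatible with \eqref{eq:quadratic}. If $\kappa$ is close enough to $\bar\kappa=q_H^2/(2\zeta_2)$, there is no reversal at any prior, discount factor, or career weight.
\end{corollary}
\begin{proof}
The technology $(c_1,\bar\kappa)$ is admissible, and lowering the setup cost weakly raises the index. By Theorem~\ref{thm:criterion}(i), $(1-\pi)^2\Lambda_1$ is thus bounded away from zero near one, uniformly in $\delta$ and admissible $\kappa\leq\bar\kappa$. By \eqref{eq:crude} and the expansion \eqref{eq:Jlimit} below, $(1-\pi)^2\Lambda_2$ is at most a constant times $G_2$ near one. As $\kappa\uparrow\bar\kappa$, $G_2\to0$ and $I_2$ shrinks to $\{1\}$. Eventually $\Lambda_2<\Lambda_1$ on $I_2\setminus\{1\}$.
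\end{proof}

\subsection{The role of patience}
Let $\Delta(P)=-\E\log\xi=P\log(1/s)-(1-P)\log f>0$. This is the relative entropy of a test under high ability against low ability.

\begin{theorem}\label{thm:patience}
Suppose $\bar P_1>\bar P_2$, so that effort at certainty is higher in economy~1.
\begin{enumerate}
\item For every $\gamma\in(0,1)$, $K_1(\gamma)/K_2(\gamma)>K_1(0)/K_2(0)$. Consequently, $K_1<K_2$ for some discount factor if and only if
\begin{equation}\label{eq:closed}
G_1\frac{1-\bar P_1}{\bar P_1}<G_2\frac{1-\bar P_2}{\bar P_2}.
\end{equation}
Otherwise $K_1>K_2$ for every discount factor. In the quadratic family, \eqref{eq:closed} is equivalent to $\kappa<q_H^4/(2\zeta_1\zeta_2)$.
\item In the quadratic family, $K_1<K_2$ on all of $[0,1]$ if
\begin{equation}\label{eq:all}
\frac1{P(1-P)}-\frac{1+\log(f/s)}{\Delta(P)}>\frac1{P-2\kappa}
\qquad\text{for all }P\in[\bar P_2,\bar P_1].
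\end{equation}
\item On a nonempty open subset of the quadratic family, $K_1<K_2$ for all $\delta$ near zero and all $\delta$ near one, but $K_1>K_2$ at $\delta=2/3$.
\end{enumerate}
\end{theorem}
\noindent Appendix~\ref{app:patience} contains the proof.

Condition \eqref{eq:all} holds whenever $\bar P_2$ is close enough to one, for given $s$ and $\kappa<1/2$. For a concrete family, take
\begin{equation}\label{eq:example}
q_L=0.55,\quad q_H=0.99,\quad 0.99<\zeta_1<\zeta_2\leq1.089,\quad 0.16\leq\kappa\leq0.2.
\end{equation}
These parameters satisfy \eqref{eq:quadratic}, and $P\geq0.9$, so the right side of \eqref{eq:all} is at most $2$. The function $\Delta$ is convex, positive, and tends to zero at zero, so it is increasing. Hence $\Delta(P)\geq0.9\log1.8-0.1\log5>0.36$. With $t=1/(1-P)\geq10$, the left side of \eqref{eq:all} exceeds
\[
t+1-\frac{1+\log(1+0.8t)}{0.36}.
\]
This expression increases for $t\geq10$ and exceeds $2.1$ at $t=10$. Thus, for every cost pair in \eqref{eq:example} and every regular utility, there is a single $\bar\mu$ such that $\Sset_1\subsetneq\Sset_2$ for all $\delta\in(0,1)$ and all $\mu\geq\bar\mu$.

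Part (iii) comes from the discreteness of outcomes. When a success just more than offsets a failure, many histories leave the expert barely above her stopping point. A little more effort pushes these histories down toward that point. Their importance depends on how much she discounts distant tests, and it need not vary monotonically with $\delta$.

\subsection{A prescribed reputation}
With strong career concerns, the reversal occurs at high reputations. We now fix the prior and ask what is needed there. The first answer is high risk aversion, in an amount that does not depend on patience.

\begin{theorem}\label{thm:uniform}
Take two technologies and $\pi_0\in I_1\cap(\piI_2,1)$ such that
\begin{equation}\label{eq:failure}
\max_{\pi\in[\piI_1,\pi_0]}\phi_1^-(\pi)<\min_{\pi\in[\pi_0,1]}\phi_2^-(\pi).
\end{equation}
There is $b\in(\piI_2,\pi_0)$ and, for each $R>1$, a finite $\bar\rho$ with the following property. Every $r\in C^2[0,1]$ with $r'>0$ and $-r''/r'\geq\bar\rho$ has weights $0<\mu_-<\mu_+$, with $\mu_+\geq R\mu_-$, such that
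\[
\Sset_1\subseteq(\pi_0,1]\subsetneq[b,1]\subseteq\Sset_2
\qquad\text{for all }\mu\in(\mu_-,\mu_+)\text{ and all }\delta\in(0,1).
\]
Withholding on $[\piI_1,\pi_0]$ in economy~1 and release on $[b,1]$ in economy~2 are strict.
\end{theorem}
\begin{proof}
Let $y_1$ be the left side of \eqref{eq:failure}. By continuity, choose $b\in(\piI_2,\pi_0)$ with $y_2:=\min_{[b,1]}\phi_2^->y_1$. Choose $\varepsilon\in(0,y_2-y_1]$ such that $\pi-\phi_1^-(\pi)\geq\varepsilon$ on $[\piI_1,\pi_0]$.

Take $\pi$ in that interval and put $y=\phi_1^-(\pi)$. Concavity and the bound on risk aversion give
\begin{align*}
r(\pi)-r(y)&\geq\tfrac\varepsilon2\,r'(y+\tfrac\varepsilon2)
\geq\tfrac\varepsilon2\,e^{\bar\rho\varepsilon/2}\,r'(y+\varepsilon),\\
r(\phi^+(\pi))-r(\pi)&\leq r'(y+\varepsilon).
\end{align*}
Set $B=(1-\bar P_1)\frac\varepsilon2e^{\bar\rho\varepsilon/2}-1$, which is positive for large $\bar\rho$. Since $y+\varepsilon\leq y_2$, we obtain $J_1(\pi)\geq Br'(y_2)$. By \eqref{eq:crude},
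\[
\Lambda_1(\pi)\leq\mu_-:=\frac{G_1}{Br'(y_2)}.
\]

In economy~2, start at $\pi\in[b,1)$ and let $\tau$ be the first time below $b$. Beliefs stay at or above $y_2$ up to and including $\tau$. The undiscounted Jensen losses telescope, so
\[
D(\tau)\leq\lim_n\,[r(\pi)-\E r(\pi_{\tau\wedge n})]\leq r(1)-r(y_2)\leq r'(y_2).
\]
Condition on a first success and apply Lemma~\ref{lem:chain}(i). Since $P_2$ and $\phi^+$ are increasing,
\[
\Pp(\tau=\infty)\geq P_2(b)\,\frac{\phi^+(b)-b}{1-b}=d\,b\,e_2(b).
\]
Also $N(\tau)\geq g_2(b)\Pp(\tau=\infty)$. Therefore
\[
\Lambda_2(\pi)\geq\mu_+:=\frac{d\,b\,e_2(b)\,g_2(b)}{r'(y_2)}.
\]
Neither bound involves $\delta$. Their ratio does not involve $r$ and tends to infinity with $\bar\rho$. Proposition~\ref{prop:index} completes the proof.
\end{proof}

If the failure maps are increasing, \eqref{eq:failure} says only that $e_1(\pi_0)>e_2(\pi_0)$. They are increasing in the quadratic family \citep[Lemma~4.4]{LV}. Theorem~\ref{thm:uniform} therefore applies to every cost pair and prior in their Theorem~4.5. In that family, our bounds vary continuously with the parameters, so the openness conclusion is retained too.

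The result also settles how far the career weight can be made independent of patience. Given $\delta_0>0$, let $\gamma_0=\delta_0/(2-\delta_0)$, take $R>1/\gamma_0$, and choose $2\lambda\in(\mu_-/\gamma_0,\mu_+)$. This one utility and one $\lambda$ produce the reversal for all $\delta\in[\delta_0,1)$. No fixed $\lambda$ works on all of $(0,1)$ when effort is cheaper in economy~1. Indeed, $\mu\to0$ as $\delta\to0$, while \eqref{eq:crude} keeps $\Lambda_1(\pi_0)$ away from zero.

\subsection{Concavity alone}
The second answer places no further restriction on utility. Instead it lets us choose where marginal costs fall.

\begin{theorem}\label{thm:concave}
Fix any continuous, increasing, strictly concave $r$, any $\delta$, any technology $(c_2,\kappa)$, and $\pi_0\in(\piI_2,1)$. Put $y_0=\phi_2^-(\pi_0)$, and suppose that
\begin{equation}\label{eq:lower}
y_0\notin I_2\qquad\text{or}\qquad\Lambda_2(y_0)<\Lambda_2(\pi_0).
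\end{equation}
Every $C^2$ neighborhood of $c_2$ contains a cost $c_1$ with $c_1'\leq c_2'$ and $\Lambda_1(\pi_0)<\Lambda_2(\pi_0)$. There is then a reversal at $\pi_0$ for an open interval of career weights.
\end{theorem}
\begin{proof}
Set $\mu=\Lambda_2(\pi_0)$, so that $a_2(\pi_0)=0$. Because $I_2$ is closed, the operator in \eqref{eq:bellman} preserves nonnegative upper semicontinuous functions. Hence $u_2$ and $a_2$ are upper semicontinuous. By \eqref{eq:lower}, $u_2$ vanishes on an open set $O$ containing $y_0$. The equation $a_2(\pi_0)=0$ now reads
\[
\mu\frac{J_2}{P_2}-\gamma u_2(\phi^+)=(1-\gamma)\frac{g_2}{P_2}>0\qquad\text{at }\pi_0.
\]
The left side is lower semicontinuous. It is thus at least some $k>0$ on an interval $V=[\pi_0-\varepsilon,\pi_0+\varepsilon]\subset(\piI_2,1)$ with $\phi_2^-(V)\subset O$. Shrink $\varepsilon$ so that $2d\varepsilon<kp(\pi_0)$.

Choose a smooth $\omega$ supported in $V$ with $0\leq\omega\leq\omega(\pi_0)=1$, and put $e_1=e_2+\eta\omega$. For small $\eta>0$, $e_1'>0$ and $\phi_1^-(V)\subset O$. Define $c_1$ by $c_1(0)=0$, $c_1'(e_1(\pi))=p(\pi)$, and $c_1'=c_2'$ outside $[e_2(0),e_2(1)]$. Then $c_1'\leq c_2'$, and $c_1\to c_2$ in $C^2$ as $\eta\to0$. Moreover,
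\[
0\leq g_1(\pi)-g_2(\pi)=d\int_0^\pi(e_1-e_2)\leq\nu:=2d\varepsilon\eta,
\]
and the difference vanishes below $V$. So $(c_1,\kappa)$ is admissible and $I_1=I_2$.

At a fixed belief, $\phi^+$ does not depend on effort. As a function of the success probability $P$, the Jensen loss is
\[
r(\pi)-Pr(\phi^+)-(1-P)\,r\!\left(\frac{\pi-P\phi^+}{1-P}\right).
\]
The perspective of a concave function is concave, so this loss is convex in $P$. It vanishes at $P=0$. Thus $J_1-J_2\geq(P_1-P_2)J_2/P_2$. On $V$ we have $\M_iu_2=P_iu_2(\phi^+)$, and off $V$ the two kernels agree. It follows that, throughout $I_2$,
\[
(1-\gamma)g_1-\mu J_1+\gamma\M_1(u_2+\nu)\leq a_2+\nu-k(P_1-P_2).
\]
The Bellman operator of economy~1 therefore maps $u_2+\nu$ weakly below itself, and $u_1\leq u_2+\nu$. Evaluating the same inequality at $\pi_0$ gives
\[
a_1(\pi_0)\leq\nu-k\eta p(\pi_0)<0.
\]
Hence $\Lambda_1(\pi_0)<\mu=\Lambda_2(\pi_0)$.
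\end{proof}

Condition \eqref{eq:lower} holds at the lowest reputation in any advice set. For regular $r$, it holds at all high reputations by Theorem~\ref{thm:criterion}(i). Finally, given any $c_2$ and any $\pi_0\in(0,1)$, it holds on the open interval of setup costs for which $y_0<\piI_2<\pi_0$. Reversals thus exist for every strictly concave utility, discount factor, pair of accuracies, baseline effort cost, and interior prior. Some curvature is necessary, since an expert with affine utility never withholds an implementable certificate \citep[Corollary~3.2]{LV}.

\section{Consequences for learning and client surplus}\label{sec:welfare}
Let $\mathcal W_i$ be expected discounted client surplus from the prior $\pi_0$. The second bound below is the one in \citet[Corollary~5.1]{LV}. The first shows that the loss per period does not vanish as the parties become patient.

\begin{corollary}\label{cor:welfare}
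Suppose $\pi_0\notin\Sset_1$ and $[b,1]\subseteq\Sset_2$, where $b<\pi_0<1$. In economy~1, the belief never moves and $\mathcal W_1=0$. In economy~2,
\[
(1-\delta)\mathcal W_2\geq\frac{g_2(b)}2\,\frac{\pi_0-b}{1-b},\qquad
\Pp(\pi_t\to1\mid\theta=H)\geq\frac{\pi_0-b}{\pi_0(1-b)}.
\]
\end{corollary}
\begin{proof}
The first claim holds because withholding is permanent. In economy~2, the belief stays in $[b,1]$ forever with probability at least $(\pi_0-b)/(1-b)$, by Lemma~\ref{lem:chain}(i). A period that starts in $[b,1]$ yields expected surplus at least $g_2(b)/2$, and no period yields negative expected surplus. Summing gives the first bound. On the same event, tests recur forever, and Lemma~\ref{lem:chain}(ii) forces $\pi_t\to1$. Almost surely on that event $\theta=H$, so division by $\pi_0$ gives the second bound.
\end{proof}

In Theorem~\ref{thm:uniform}, these bounds are independent of $\delta$. In Theorem~\ref{thm:criterion}, take $b$ and $\pi_0$ to be the two ends of the interval \eqref{eq:band}. As $\mu\to\infty$ and then $\varepsilon\to0$, the first bound tends to
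\[
\frac{G_2}{2}\left(1-\sqrt{K_1/K_2}\right),
\]
a fixed fraction of the largest attainable flow surplus. Client surplus cannot, however, be lower at every prior when $G_1>G_2$. The same argument shows that $(1-\delta)\mathcal W_i\to G_i/2$ as $\pi_0\to1$.

\section{Discussion and conclusion}\label{sec:discussion}
The reversal is not an artifact of exponential utility, high risk aversion, or a preference chosen to suit the discount factor. Under strong career concerns, it is decided by whether cheaper effort lowers $K$. Nor is it universal: Corollary~\ref{cor:none} gives, for each regular utility, technologies for which it never occurs.

Three questions remain. We do not decide the tie $K_1=K_2$. At moderate career weights and moderate risk aversion, our only necessary and sufficient condition is the index comparison of Proposition~\ref{prop:index}, which is not in closed form. We also do not know whether \eqref{eq:lower} can be dropped from Theorem~\ref{thm:concave}. All the results concern the baseline model, in which nothing is learned while the expert is silent.

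\appendix
\section{The index near certainty}\label{app:limit}
\subsection{A stopping problem for the limiting walk}
Fix $P\in(0,1)$ and $\gamma\in[0,1]$. For a stopping time $\tau\geq1$ of $(Z_n)$, with $Z_0=1$, put
\[
\widehat N(\tau)=1-\sum_{n\geq1}\gamma^n\Pp(\tau=n),\qquad
\widehat D(\tau)=\sum_{n\geq0}\gamma^n\E[Z_n^2;\tau>n]\geq1.
\]
For $z\geq1$, let $\tau_z$ be the first $n$ with $Z_n>z$. We use the Spitzer--Baxter identity (\citealp{Spitzer}; \citealp[Chapter~XVIII]{Feller}), applied to the random walk $\log Z_n$. For $\gamma<1$ and $j\geq0$, it states that
\begin{equation}\label{eq:spitzer}
\sum_{n\geq0}\gamma^n\E[Z_n^j;\tau_1>n]
=\exp\sum_{n\geq1}\frac{\gamma^n}n\E[Z_n^j;Z_n\leq1].
\end{equation}

\begin{lemma}\label{lem:walk}
For every $\tau\geq1$, $\widehat D(\tau)\geq\Theta(P,\gamma)\widehat N(\tau)$, with equality at $\tau_1$.
\end{lemma}
\begin{proof}
The case $\gamma=0$ is immediate, and $\gamma=1$ follows from $\gamma<1$ by monotone convergence. Let $\gamma\in(0,1)$. Then $\widehat N(\tau)=(1-\gamma)\sum_{n\geq0}\gamma^n\Pp(\tau>n)$. Using \eqref{eq:spitzer} with $j=0$ and $j=2$, together with $1-\gamma=\exp(-\sum_{n\geq1}\gamma^n/n)$, we obtain
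\[
\frac{\widehat D(\tau_1)}{\widehat N(\tau_1)}
=\exp\sum_{n\geq1}\frac{\gamma^n}n\Big(\E[Z_n^2;Z_n\leq1]+\Pp(Z_n>1)\Big)=\Theta(P,\gamma).
\]
It remains to show that $\tau_1$ attains $k=\sup_\tau\widehat N(\tau)/\widehat D(\tau)\in(0,1]$. Define
\[
F(y)=\sup_{\tau\geq1}\E\sum_{n<\tau}\gamma^n(1-\gamma-ky^2Z_n^2)\leq1.
\]
Along a maximizing sequence for $k$, $\widehat D$ is eventually bounded, so $F(1)=0$. The term $n=0$ makes $F$ strictly decreasing on $(0,\infty)$. Hence $F(y)\geq0$ exactly when $y\leq1$. Iterating the equation $F(y)=1-\gamma-ky^2+\gamma\E\max\{0,F(y\xi)\}$ gives
\[
0=\E\sum_{n<\tau_1\wedge T}\gamma^n(1-\gamma-kZ_n^2)+\gamma^T\E[F(Z_T);\tau_1>T].
\]
The last term lies in $[0,\gamma^T]$. Letting $T\to\infty$ yields $\widehat N(\tau_1)=k\widehat D(\tau_1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:criterion}(i)}
\begin{proof}
Write $P=\bar P$. Take sequences $x_k\downarrow0$ and $\gamma_k\in(0,1)$ with $\gamma_k\to\gamma\in[0,1]$. Let $\Lambda_k$ be the index at $1-x_k$ under $\gamma_k$. Since $K$ is continuous on $[0,1]$, it suffices to prove $Cx_k^2\Lambda_k\to K(\gamma)$.

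\textit{Step 1: finite histories.}
As $\pi=1-x\to1$, the success probability tends to $P$, while $(1-\phi^+)/x\to s$ and $(1-\phi^-)/x\to f$. In \eqref{eq:regular}, the linear term has no Jensen loss. Consequently,
\begin{equation}\label{eq:Jlimit}
J(1-x)=C\sigma^2(P)x^2+o(x^2).
\end{equation}
Start the chain at $1-x_k$ and put $Y_n=(1-\pi_n)/x_k$. Fix a sequence of $n$ outcomes. Its probability converges to its probability under the limiting walk. Along it, $Y_n\to Z_n$ and $J(\pi_n)/x_k^2\to C\sigma^2Z_n^2$.

\textit{Step 2: the upper bound.}
Choose plans $\tau^k$ whose ratios are within a factor $1+o(1)$ of $\Lambda_k$. Pass to a subsequence along which $x_k^2\Lambda_k$ tends to its upper limit. A plan is described by the set of finite outcome sequences after which it tests. There are countably many such sequences. Along a further subsequence, the decision after each of them is therefore eventually constant. These limiting decisions define a stopping time $\tau\geq1$ for $(Z_n)$. Now
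\[
N(\tau^k)\leq G\Big(1-\sum_{n\geq1}\gamma_k^n\Pp(\tau^k=n)\Big).
\]
Step~1 and Fatou's lemma give
\[
\limsup N(\tau^k)\leq G\widehat N(\tau),\qquad
\liminf D(\tau^k)/x_k^2\geq C\sigma^2\widehat D(\tau).
\]
By Lemma~\ref{lem:walk}, $\limsup Cx_k^2\Lambda_k\leq K(\gamma)$.

\textit{Step 3: the lower bound.}
Fix $z\in(1,2)$ outside the countable set of values taken by $(Z_n)$. Let $\tau^k$ now be the first $n$ with $Y_n>z$. For large $k$ this is a plan, and its decision after any fixed outcome sequence eventually agrees with that of $\tau_z$.

One test multiplies $1-\pi$ by at most $1/(1-P)$. For large $k$, it follows that $\pi_n\geq1/2$ on $\{\tau^k\geq n\}$. Lemma~\ref{lem:chain}(ii) then gives $\E[\sqrt{Y_n};\tau^k\geq n]\leq\sqrt2\,m^n$. Hence
\[
\Pp(\tau^k=n)\leq\sqrt2\,m^n,\qquad \E[Y_n^2;\tau^k>n]\leq4m^n.
\]
These bounds are summable and do not involve $k$ or the discount factor. We also have
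\[
N(\tau^k)\geq g(1-zx_k)\Big(1-\sum_{n\geq1}\gamma_k^n\Pp(\tau^k=n)\Big).
\]
By \eqref{eq:Jlimit} and dominated convergence,
\[
\liminf Cx_k^2\Lambda_k\geq\frac{G\,\widehat N(\tau_z)}{\sigma^2\widehat D(\tau_z)}.
\]
Finally, let $z\downarrow1$. For each $n$, the events $\{\tau_z=n\}$ and $\{\tau_z>n\}$ eventually coincide with those for $\tau_1$. The same geometric bounds hold for the limiting walk, with $\E\sqrt\xi$ in place of $m$. By Lemma~\ref{lem:walk}, the right side tends to $K(\gamma)$.
\end{proof}

\section{Effort and patience: proof of Theorem~\ref{thm:patience}}\label{app:patience}
Write $\Lop h(y)=Ph(sy)+(1-P)h(fy)$, so that $\Lop^nh(1)=\E h(Z_n)$.

\begin{proof}
\textit{Step 1: the derivative of the series.}
The failure multiplier increases with $P$ and satisfies $(1-P)\,\partial_Pf=f-s=(1-s)/(1-P)$. Let $\varphi(y)=\min\{1,y^2\}$. The left derivative of $\Lop\varphi(y)$ with respect to $P$ is
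\[
\psi(y)=
\begin{cases}
(f-s)^2y^2,&y\leq1/f,\\
s^2y^2-1,&1/f<y<1/s,\\
0,&y\geq1/s.
\end{cases}
\]
The function $b_n=\Lop^n\varphi(1)$ is continuous and piecewise smooth in $P$. Give each of the $n$ factors of $Z_n$ its own parameter. When these parameters move slightly below $P$, each outcome sequence stays on one smooth branch of $\varphi$. Summing the $n$ equal partial derivatives shows that $b_n$ has left derivative $n\Lop^{n-1}\psi(1)$.

Since $|\psi(y)|\leq\sqrt{fy}$, we have $|\Lop^n\psi(1)|\leq\sqrt f\,(\E\sqrt\xi)^n$. This bound is summable, uniformly on compact sets of $P$. For every $\gamma\in[0,1]$, $\log\Theta(\cdot,\gamma)$ is therefore locally Lipschitz, with left derivative
\begin{equation}\label{eq:Xi}
\Xi(P,\gamma)=\sum_{n\geq0}\gamma^{n+1}\Lop^n\psi(1).
\end{equation}

\textit{Step 2: an upper bound on $\psi$.}
Let $\Phi_0(y)=y(1-y)/[P(1-P)]$ and define
\[
\Phi(y)=
\begin{cases}
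\Phi_0(y),&y\leq1/f,\\
(1-y)(1-sy)/(1-s),&1/f<y\leq1,\\
0,&y>1.
\end{cases}
\]
This function is bounded and nonnegative, with $\Phi(1)=0$ and $\Phi(s)>0$. For $y\in(1/f,1]$,
\[
\frac{1-sy}{1-s}\leq\frac1{1-sP}\leq\frac1{P(1-sP)}\leq\frac y{P(1-P)},
\]
so $\Phi\leq\Phi_0$ on $(0,1]$. We claim that
\begin{equation}\label{eq:super}
\psi\leq\Phi-\Lop\Phi\qquad\text{on }(0,\infty).
\end{equation}
For $y\geq1/s$, both sides vanish. For $y\leq1/f$,
\[
\Phi(y)-\Lop\Phi(y)\geq\Phi_0(y)-\Lop\Phi_0(y)=\frac{\sigma^2y^2}{P(1-P)}=\psi(y).
\]
Now let $1/f<y<1/s$, so that $\Phi(fy)=0$. We first show that
\begin{equation}\label{eq:middle}
\frac{P\Phi(sy)}{1-sy}\leq\frac{1-s^2y}{1-s}.
\end{equation}
If $sy>1/f$, the left side is $P$ times the right side. If $sy\leq1/f$, the left side is $sy/(1-P)$, and \eqref{eq:middle} follows from
\[
\frac{sy}{1-P}+\frac{s^2y}{1-s}=\frac{syf}{1-s}\leq\frac1{1-s}.
\]
Next,
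\[
\frac{1-s^2y}{1-s}=1+sy+\frac{s(1-y)}{1-s}
\leq1+sy+\frac{\max\{0,1-y\}}{1-s}
=1+sy+\frac{\Phi(y)}{1-sy}.
\]
Combining this with \eqref{eq:middle} and multiplying by $1-sy$ gives $P\Phi(sy)\leq1-s^2y^2+\Phi(y)$. This proves \eqref{eq:super}.

\textit{Step 3: part (i).}
For $\gamma\in(0,1)$, substitute \eqref{eq:super} into \eqref{eq:Xi} and sum by parts. Since $\Phi(1)=0$,
\begin{equation}\label{eq:negative}
\Xi(P,\gamma)\leq-\gamma(1-\gamma)\sum_{n\geq0}\gamma^n\Lop^{n+1}\Phi(1)
\leq-\gamma(1-\gamma)P\Phi(s)<0.
\end{equation}
Thus $\Theta(\bar P_1,\gamma)<\Theta(\bar P_2,\gamma)$. As $K_i(\gamma)=K_i(0)/\Theta(\bar P_i,\gamma)$, the ratio inequality follows. Condition \eqref{eq:closed} is the statement $K_1(0)<K_2(0)$. If it holds, continuity gives $K_1<K_2$ for small $\gamma>0$. If it fails, the ratio exceeds one on $(0,1)$. In the quadratic family,
\[
2G\,\frac{1-\bar P}{\bar P}=1+2\kappa-\bar P-\frac{2\kappa}{\bar P},
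\]
so \eqref{eq:closed} reduces to $2\kappa<\bar P_1\bar P_2$.

\textit{Step 4: part (ii).}
Put $y_*=s/f$. Let $Q(y)=y/y_*$ for $y\leq y_*$ and $Q(y)=1+\log(y/y_*)$ otherwise. This function is nonnegative and concave, so $Q-\Lop Q\geq0$. For $y>1/f$, the points $y$, $sy$, and $fy$ all lie on the logarithmic branch, and $Q(y)-\Lop Q(y)=\Delta(P)$. Telescoping gives
\[
\Delta(P)\sum_{n\geq0}\Pp(Z_n>1/f)\leq Q(1)=1+\log(f/s).
\]
Because $\psi\geq-\mathbf1_{(1/f,\infty)}$, we conclude that $\Xi\geq-[1+\log(f/s)]/\Delta(P)$ for all $\gamma\in[0,1]$. In the quadratic family, regard $K$ as a function of $P=\bar P$. The left derivative of $\log K$ is
\begin{equation}\label{eq:dK}
\frac1{P-2\kappa}-\frac1{P(1-P)}-\Xi(P,\gamma).
\end{equation}
Under \eqref{eq:all}, it is negative on $[\bar P_2,\bar P_1]$. Integration proves (ii).

\textit{Step 5: part (iii).}
Take $q_L=0.6$, $q_H=0.9$, and $\zeta_1=1.35$. Then $s=2/3$, $\bar P_1=0.6$, and $f=1/s$ at $P=\bar P_1$. The walk stays on the lattice $\{s^j:j\in\mathbb Z\}$, and \eqref{eq:super} is an equality there. For $j\leq-1$, both sides vanish. For $j\geq1$, $\Phi$ agrees with $\Phi_0$ at $y$, $sy$, and $fy$. At $y=1$, both sides equal $-5/9$.

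The series \eqref{eq:Xi} therefore telescopes at $\gamma=1$:
\[
\Xi(0.6,1)=\Phi(1)-\lim_n\E\Phi(Z_n)=0,
\]
since $\Phi(y)$ is at most a constant times $\sqrt y$. Clearly $\Xi(0.6,0)=0$, while $\Xi(0.6,1/2)<0$ by \eqref{eq:negative}.

At $P=0.6$, the sum of the first two terms of \eqref{eq:dK} increases to zero as $\kappa\uparrow0.18$. Choose $\kappa\in(2/15,0.18)$ so that this sum lies in $(\Xi(0.6,1/2),0)$. Then \eqref{eq:dK} is negative at $\gamma=0$ and $\gamma=1$, and positive at $\gamma=1/2$. For $\zeta_2$ slightly above $\zeta_1$, condition \eqref{eq:quadratic} holds and
\[
K_1(0)<K_2(0),\qquad K_1(1/2)>K_2(1/2),\qquad K_1(1)<K_2(1).
\]
The value $\gamma=1/2$ corresponds to $\delta=2/3$. Joint continuity of $K$ extends these strict inequalities to nearby discount factors and to an open set of primitives.
\end{proof}

\end{document}
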